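# Selection and merger of sub-harmonic combs in phononic four-wave mixing

Claude

*Autonomous unpublished manuscript*

**A micromechanical resonator driven by two strong tones $f_{d1}$ and $f_{d2}$ has been found to emit either the comb $\frac{f_{d1}}{2}\pm n(f_{d1}-f_{d2})$ or the comb $\frac{f_{d2}}{2}\pm n(f_{d1}-f_{d2})$, with an irregular regime between them. This paper determines, from the envelope equations, whether a merger of the two is forbidden. When the sub-harmonic mode saturates through nonlinear damping alone, we prove that at most one comb survives, at every drive level and from every initial condition. For strong drive, the switching level and the width of the transition are obtained in closed form. Any non-zero effective Kerr coefficient, however, breaks the rule at strong drive, whatever the tone frequencies and damping rates. The transition is then governed by a cubic Hénon map and contains a stable merged comb. Chaotic motions also exist, over a range of drive that does not shrink as the drive grows.**

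Phononic frequency combs arise when a driven mode parametrically excites a second mode near half its frequency [1]. Ganesan, Do and Seshia [2] studied this four-wave mixing (FWM) process with two tones that could each excite the second mode. On raising one tone, they saw a comb about $f_{d1}/2$ (regime R1), an ill-defined spectrum (R2) and a comb about $f_{d2}/2$ (R3), but no merged comb. Existence conditions for combs have since been derived for a single tone [3], and two-frequency parametric forcing has been studied by perturbative and numerical methods [4,5]. Recently, Gao et al. [6] observed windows of halved spacing and of chaos while sweeping the separation of two tones, and attributed the former to half-index mixing. Period doubling and chaos also occur in Kerr parametric oscillators with amplitude-modulated pumps [7,8]. The rule of [2] can therefore fail in particular devices. To our knowledge, it has not been proved in any nonlinear regime, and no general condition forcing its failure at the transition is known. Both are provided here.

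To study the transition, we write the sub-harmonic and driven modes, up to constant factors, as $\mathrm{Re}(a\,e^{-i\pi f_{d1}t})$ and $\mathrm{Re}[(h+w)e^{-2\pi i f_{d1}t}]$. Their envelopes obey the following dynamics.

$$
\begin{aligned}
\dot a&=-(\gamma+i\Delta_1)a+(h+w)\bar a-(\eta+i\kappa)|a|^2a,\\
\dot w&=-\Gamma w-\beta a^2-i\chi|a|^2(h+w),\qquad h(t)=h_1-h_2e^{-i\Omega t}.
\end{aligned}\tag{1}
$$

Here $h$ is the linear response of the driven mode to the tones, with $h_{1,2}\ge0$, and $w$ is its response to the sub-harmonic. The beat frequency is $\Omega=2\pi(f_{d2}-f_{d1})>0$ and the beat period is $T=2\pi/\Omega$. The sub-harmonic mode has natural frequency $\omega_2$, damping $\gamma>0$, detunings $\Delta_j=\omega_2-\pi f_{dj}$ and mean detuning $\delta=(\Delta_1+\Delta_2)/2$. The constant $\Gamma$, with $\mathrm{Re}\,\Gamma>0$, contains the damping and detuning of the driven mode. The real coefficients $\eta\ge0$, $\kappa$, $\beta$ and $\chi$ describe nonlinear damping, self-Kerr shift, pump depletion and cross-Kerr shift. Frequency shifts proportional to $|h+w|^2$ are omitted.

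A non-zero solution with $a(t+T)=a(t)$ is the comb about $f_{d1}/2$, which we call comb 1. One with $a(t+T)=-a(t)$ is the comb about $f_{d2}/2$, which we call comb 2. A $2T$-periodic solution of neither kind contains both families of lines and is a merged comb. Let $D$ be the trace of the real $2\times2$ matrix that advances

$$\dot z=-i\Delta_1z+h\bar z\tag{2}$$

by one period. This matrix has determinant one. We establish four results.

*(I) Let $w=0$, $\beta=\chi=\kappa=0$ and $\eta>0$. If $|D|\le2\cosh\gamma T$, every solution decays. Otherwise, solutions starting on one line through the origin decay, and all others converge to one of two states $\pm a_*(t)$. These states are comb 1 if $D>0$ and comb 2 if $D<0$. This holds for any continuous $T$-periodic $h(t)$ and $\Delta_1(t)$. For the two-tone drive,*

$$h_1>|\Delta_1|+\max(h_2,\gamma)\ \Rightarrow\ \text{comb 1},\qquad h_2>|\Delta_2|+\max(h_1,\gamma)\ \Rightarrow\ \text{comb 2}.\tag{3}$$

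The other results concern strong drive. This means that $h_1$ is large while all parameters except $h_1$ and $h_2$ are fixed. The constants $C$, and those implied by $O(\cdot)$, do not depend on $h_1$. We put $J=e^{-2\gamma T}$.

*(II) There is a level $h_*=h_1-\delta+O(1/h_1)$ such that, with $H=h_1+h_*$ and $\sigma=h_*-h_2$,*

$$e^{-\gamma T}D=\frac{\sigma}{\varepsilon}\,e^{-4\sigma/\Omega}\left[1+O(H^{-1/2})\right]+O(H^{-1}),\qquad \varepsilon=\sqrt{\frac{H\Omega}{2\pi}}\;e^{\gamma T-4H/\Omega},\tag{4}$$

*uniformly for bounded $\sigma$. In the setting of (I), a sweep of $h_2$ from zero to infinity thus gives comb 1, then a silent window $|h_2-h_*|\le(1+J+o(1))\varepsilon$, then comb 2.*

*(III) In the full system (1), suppose that $K=\kappa+\chi/2\ne0$. Put $s=\mathrm{sgn}\,K$ and $\mu=s\sigma/\varepsilon$. For bounded $\mu$, the rescaled one-beat map converges in $C^1$ on bounded sets as $h_1\to\infty$. The limit has an attracting invariant plane, on which*

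$$\xi_{n+1}+J\xi_{n-1}=s\,(\mu\xi_n-\xi_n^3).\tag{5}$$

*Here $\xi_n$ is the scaled, signed height of the pulse emitted in the $n$th beat. For each $\mu$ satisfying*

$$2(1+J)<\mu<\sqrt{5+8J+5J^2},\tag{6}$$

*and all sufficiently large $h_1$, (1) has an asymptotically stable merged comb. The power ratio of its two families of lines tends to $(\mu-2-2J)/(\mu+2+2J)$.*

*(IV) If $K\ne0$, there are $\mu_0,\sigma_0>0$, independent of $h_1$, such that the following holds for large $h_1$ and $\mu_0\varepsilon\le s\sigma\le\sigma_0$. Every two-sided sequence $k_n\in\{-1,0,1\}$ is followed by a bounded solution of (1), whose suitably scaled pulse heights satisfy $|\xi_n-k_n|\le1/4$. Periodic sequences are followed by periodic solutions. The one-beat map has a compact invariant set of topological entropy at least $\log3$.*

The interval (6) is never empty, since the squares of its end points differ by $1+J^2$. For a single mode with $\eta>0$, (I) and (III) therefore give a sharp criterion: the single-comb rule holds for all two-tone drives if and only if $\kappa=0$. The recurrence (5) is the cubic map that Holmes [9] proposed as a model of the forced Duffing oscillator. Here it is derived, with explicit coefficients.

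We begin with (I), which combines Floquet theory with the standard Bernoulli substitution for a radial nonlinearity. If $z$ solves (2) with $z(0)=a(0)$, differentiation shows that

$$a(t)=e^{-\gamma t}z(t)\left[1+2\eta\int_0^te^{-2\gamma t'}|z|^2dt'\right]^{-1/2}.\tag{7}$$

If $|D|<2\cosh\gamma T$, then $e^{-\gamma t}z\to0$. At equality, $e^{-\gamma t}z$ is bounded, and either it tends to zero or the integral diverges. In all these cases $a\to0$. If $|D|>2\cosh\gamma T$, the multipliers of (2) are real numbers $m$ and $1/m$, with $|m|>e^{\gamma T}$ and $\mathrm{sgn}\,m=\mathrm{sgn}\,D$. Expand $z=c_+z_++c_-z_-$ in the corresponding Floquet solutions, with real $c_\pm$. If $c_+=0$, then $a\to0$. Otherwise (7) approaches $\mathrm{sgn}(c_+)\,a_*$, where

$$a_*=e^{-\gamma t}z_+\left[2\eta\int_{-\infty}^te^{-2\gamma t'}|z_+|^2dt'\right]^{-1/2},\qquad a_*(t+T)=\mathrm{sgn}(m)\,a_*(t).$$

Under the first condition in (3), $\mathrm{Re}\,h>|\Delta_1|$ at all times, and

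$$\frac{d}{dt}\mathrm{Re}\,z^2=2\Delta_1\mathrm{Im}\,z^2+2|z|^2\,\mathrm{Re}\,h\ \ge\ 2(\mathrm{Re}\,h-|\Delta_1|)\,\mathrm{Re}\,z^2.$$

The solution with $z(0)=1$ thus stays in the sector $|\arg z|<\pi/4$ and grows at a mean rate of at least $h_1-|\Delta_1|>\gamma$. Hence $m>e^{\gamma T}$. The substitution $z=ie^{-i\Omega t/2}\tilde z$ exchanges the roles of the tones and reverses the sign of $D$, which gives the second condition. This proves (I).

To locate the transition, we seek a solution of (2) that grows until the beat minimum at $t=0$ and then decays. For $|t|\le T/2$, put $\tau=\Omega t/2$, $d=h_1-h_2$ and, for the moment, $H=h_1+h_2$. With $z=Ze^{i\theta-i(\pi+\Omega t)/4}$ and $Z>0$, (2) becomes

$$\dot Z=\tilde pZ,\quad \dot\theta=\tilde q-\delta,\quad \tilde p+i\tilde q=(p+iq)e^{-2i\theta},\quad p=-H\sin\tau,\quad q=d\cos\tau.\tag{8}$$

Let $P(t)=\int_0^tp\,dt'=-(2H/\Omega)(1-\cos\tau)$. On $[-T/2,0]$, $p$ is decreasing and $p\ge H\Omega|t|/\pi$. On this interval, therefore,

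$$\int_{-T/2}^te^{2P(t')-2P(t)}dt'\le C\min\left(H^{-1/2},\,1/p(t)\right).\tag{9}$$

Take $|d-\delta|\le1$ and $\theta(-T/2)=0$. The function $r=\tan\theta$ satisfies $\dot r=q-\delta-2pr-(q+\delta)r^2$. While $|r|\le1$, variation of constants and (9) give $r=O(H^{-1/2})$ and $pr=O(1)$. For large $H$, these bounds consequently hold up to $t=0$. Since the weight $e^{2P}$ has width $O(H^{-1/2})$,

$$r(0)=\int_{-T/2}^0e^{2P}\left[d\cos\tau-\delta+O(H^{-1})\right]dt=\left[d-\delta+O(H^{-1})\right]\int_{-T/2}^0e^{2P}dt.$$

By continuity, $r(0)=0$ for some $d=\delta+O(H^{-1})$. This defines $h_*=h_1-d$. From now on, $H$ and all quantities in (8) refer to $h_2=h_*$.

If $\theta(t)$ solves (8), so does $-\theta(-t)$. Hence $\theta$ and $\tilde p$ are odd, $Z$ and $\tilde q$ are even, and $\theta(\pm T/2)=0$. The bounds on $r$ give $\tilde q=O(1)$ and $\tilde p=p+O(H^{-1/2})$. With the normalization $Z(0)=1$, it follows that $Z=e^P[1+O(H^{-1/2})]$. Write $Z_e=Z(\pm T/2)$, $g=(Z_e/Z)^2=O(1)$ and $I=\int Z^2dt$, where integrals without limits extend over one beat. Laplace's method gives, each with relative error $O(H^{-1/2})$,

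$$I\simeq\sqrt{\frac{2\pi}{H\Omega}},\qquad \int Z^4dt\simeq\frac{I}{\sqrt2},\qquad \varepsilon\simeq\frac{e^{\gamma T}Z_e^2}{I}.\tag{10}$$

It also gives

$$\int g\,dt=O(H^{-1}),\quad \int|t|Z^2dt=O(H^{-1}),\quad \int|p|Z^2dt=O(1),\quad \int|tp|Z^2dt=O(H^{-1/2}).\tag{11}$$

We now use this pulse as a moving frame for the full problem, with $h_2=h_*-\sigma$. In each beat, with time measured from its centre, set

$$a=\rho\,e^{-\gamma t}Z\,e^{i\theta-i(\pi+\Omega t)/4}\,V,\qquad V=X+iY,$$

where $\rho>0$ is a constant scale. The first line of (1) becomes, without approximation,

$$\dot X=2\tilde qY+\mathrm{Re}\,G,\qquad \frac{d}{dt}(Z^2Y)=Z^2\,\mathrm{Im}\,G,\tag{12}$$

$$G=ie^{i\tau-2i\theta}\left(\sigma e^{-2i\tau}+w\right)\bar V-(\eta+i\kappa)|a|^2V.$$

Continuity of $a$ links successive beats through $V_{n+1}(-T/2)=-ie^{-\gamma T}V_n(T/2)$, that is,

$$X_{n+1}(-T/2)=e^{-\gamma T}Y_n(T/2),\qquad Y_{n+1}(-T/2)=-e^{-\gamma T}X_n(T/2).\tag{13}$$

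To evaluate $D$, we keep only the term in $\sigma$. With the odd function $\phi=\tau+2\theta$, (12) reads

$$\dot X=\sigma\sin\phi\,X+(2\tilde q+\sigma\cos\phi)Y,\qquad \dot Y=-(2\tilde p+\sigma\sin\phi)Y+\sigma\cos\phi\,X.$$

The vector $Z(X,Y)$ obeys a traceless system with odd diagonal and even off-diagonal coefficients. If $(m_{jk})$ is its transfer matrix from $-T/2$ to $0$, the transfer matrix from $0$ to $T/2$ is therefore obtained by exchanging $m_{11}$ and $m_{22}$. Multiplying the two and including the factor $-i$ in the matching condition gives

$$D=2(m_{11}m_{21}-m_{12}m_{22})=2Z_e^{-2}\left[X^{(1)}Y^{(1)}-X^{(2)}Y^{(2)}\right]_{t=0}.\tag{14}$$

The solutions labelled (1) and (2) start at $t=-T/2$ from $V=1$ and $V=i$ respectively. For bounded $\sigma$ and $t\le0$, variation of constants and (9) give

$$|Y|\le Cg\,|Y(-T/2)|+C|\sigma|H^{-1/2}\sup|X|,\qquad X=X(-T/2)\,e^{\sigma\int_{-T/2}^t\sin\phi\,dt'}+O\Big(\int_{-T/2}^0|Y|dt'\Big).$$

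Together with (11), these imply $X^{(1)}(0)=e^{-2\sigma/\Omega}[1+O(H^{-1/2})]$ and $\sup|X^{(2)}|=O(H^{-1})$. Integrating the equation for $Y$ then gives

$$Y^{(1)}(0)=\tfrac12\sigma I\,X^{(1)}(0)\left[1+O(H^{-1/2})\right],\qquad Y^{(2)}(0)=O\left(Z_e^2+|\sigma|H^{-3/2}\right).$$

Substitution in (14) and use of (10) yield (4). The threshold in (I) is $e^{-\gamma T}|D|=1+J$, and (3) covers all $\sigma$ outside a bounded interval. This proves (II).

The two nonlinear results rest on one estimate for a single beat. Choose a scale $0<\ell\le1$ and put $\rho^2=\sqrt2\,\ell/|K|$. Let $X$ and $Y$ be any piecewise continuous functions satisfying

$$|X-\xi|\le\nu\le1,\qquad |Y|\le B\,(g+H^{-1/2}),\tag{15}$$

for constants $\xi$, $\nu$ and $B$. Let $w$ solve the second line of (1) with $w(-T/2)=\ell W$. Suppose that $\xi$, $B$, $W$ and $\sigma/\ell$ are bounded, and put $\epsilon=\nu+H^{-1/2}$. We claim that $G=O(\ell)$ and

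$$w=\ell We^{-\Gamma(t+T/2)}-\tfrac12\chi\rho^2\xi^2Z^2+O(\ell\epsilon),\tag{16}$$

$$\frac{1}{\ell I}\int_{-T/2}^tZ^2\,\mathrm{Im}\,G\,dt'=\frac1I\int_{-T/2}^tZ^2\left\{\Big[\frac\sigma\ell+\mathrm{Re}\big(We^{-\Gamma T/2}\big)\Big]\xi-\sqrt2\,s\,\xi^3Z^2\right\}dt'+O(\epsilon).\tag{17}$$

These estimates require (15) only up to time $t$.

To prove them, note that $|a|^2=\rho^2e^{-2\gamma t}Z^2|V|^2$ and $h=-ie^{-i\tau}(p+iq)+\sigma e^{-2i\tau}$. By (10) and (11), $\int|a|^2dt=O(\ell H^{-1/2})$ and $\int|a|^2|h|\,dt=O(\ell)$. Gronwall's inequality gives $w=O(\ell)$, and hence $G=O(\ell)$. In the equation for $w$, the terms $\beta a^2$ and $\chi|a|^2w$, and those containing $q$ and $\sigma$, contribute only $O(\ell H^{-1/2})$. The remaining source is $-\chi e^{-i\tau}|a|^2p$, whose contribution is

$$-\chi\rho^2e^{-\Gamma t}\int_{-T/2}^te^{(\Gamma-2\gamma-i\Omega/2)t'}\,|V|^2Z^2p\,dt'.$$

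By (11), replacing the exponential in the integrand by 1 and $p$ by $\tilde p$ costs $O(\ell H^{-1/2})$. Replacing $|V|^2$ by $\xi^2$ costs $O(\ell\epsilon)$, because $Z^2g=Z_e^2$ is exponentially small. Finally, $Z^2\tilde p=\frac12\,d(Z^2)/dt$ and $e^{-\Gamma t}Z^2=Z^2+O(H^{-1/2})$. This proves (16).

For (17), the weight $Z^2/I$ has unit mass, and the means of $|t|$, $|\theta|$ and $|Y|$ under it are $O(H^{-1/2})$. At a cost $O(\epsilon)$, we may thus replace $\mathrm{Im}\,G$ by $(\sigma+\mathrm{Re}\,w)\xi-\kappa\rho^2Z^2\xi^3$. We insert (16) and evaluate its exponential at $t=0$. The cubic terms combine into $-K\rho^2Z^2\xi^3$, which proves (17). Nonlinear damping drops out at this order because it does not rotate the phase.

We can now derive the map in (III). Take $\ell=\varepsilon$, and start a beat from $V=\xi+i\zeta$ and $w=\varepsilon W$, with $(\xi,\zeta,W)$ in a bounded set. By (12),

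$$Y=g\left[\zeta+Z_e^{-2}\int_{-T/2}^tZ^2\,\mathrm{Im}\,G\,dt'\right].$$

As long as $|X-\xi|\le1$ and $|Y|\le Bg$, (11) and (12) give $X-\xi=O(H^{-1})$. Equations (10) and (17) then bound $|Y|/g$ by a constant independent of $B$, plus $O(H^{-1/2})$. If we choose $B$ larger than this constant and then take $H$ large, neither bound can fail during the beat. Evaluating at $t=T/2$ and applying (13), we obtain

$$
\begin{aligned}
\xi'&=e^{-\gamma T}\zeta+s(\mu\xi-\xi^3)+\xi\,\mathrm{Re}\big(We^{-\Gamma T/2}\big)+O(H^{-1/2}),\\
\zeta'&=-e^{-\gamma T}\xi+O(H^{-1/2}),\qquad W'=e^{-\Gamma T}W+O(H^{-1/2}).
\end{aligned}\tag{18}
$$

The differential equations are polynomial in the four real variables $X$, $Y$, $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$. The estimates above remain valid when these four variables take complex values. Cauchy's inequality therefore shows that the errors in (18) are also $O(H^{-1/2})$ in $C^1$. In the limit, the plane $W=0$ is invariant and attracting, and eliminating $\zeta$ on it gives (5).

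To find the merged comb, take $s=1$. The case $s=-1$ follows by replacing $\xi_n$ with $(-1)^n\xi_n$, which exchanges the two combs. For $\mu>2(1+J)$, there are unequal positive numbers $\xi_1$ and $\xi_2$ with

$$\xi_1\xi_2=1+J,\qquad \xi_1^2+\xi_2^2=\mu.$$

They form a two-cycle of (5), since $\mu\xi_1-\xi_1^3=\xi_1\xi_2^2=(1+J)\xi_2$, and likewise with the indices exchanged. The Jacobian over this cycle has determinant $J^2$ and trace

$$(\mu-3\xi_1^2)(\mu-3\xi_2^2)-2J=9(1+J)^2-2\mu^2-2J.$$

Both eigenvalues lie inside the unit circle exactly when the modulus of this trace is less than $1+J^2$. That condition is (6). The Jacobian of the limit of (18) is block triangular, and its other two eigenvalues over the cycle have modulus $|e^{-2\Gamma T}|<1$. By the implicit function theorem, the cycle persists as an asymptotically stable $2T$-periodic solution of (1).

For each fixed integer $k$, the Fourier amplitude of this solution at the frequency $f_{d1}/2+k(f_{d2}-f_{d1})/2$ has modulus

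$$\frac{\rho I}{2T}\left|\xi_1+(-1)^k\xi_2+O(H^{-1/2})\right|.$$

Even $k$ belong to comb 1 and odd $k$ to comb 2. Both are present, with limiting power ratio $(\xi_1-\xi_2)^2/(\xi_1+\xi_2)^2=(\mu-2-2J)/(\mu+2+2J)$. This proves (III).

Result (IV) extends far outside the window in which (18) applies. We prove it by solving from both ends of each beat and closing the jump at its centre, following Lin [10]. The coding by roots of a cubic follows the anti-integrable method of Aubry and Abramovici [11].

Take $\ell=|\sigma|$, $B=2e^{\gamma T}$ and an $N$-periodic sequence $k_n$. Consider all $N$-periodic collections $(\xi_n,X_n,Y_n)$ that satisfy $|\xi_n-k_n|\le1/4$ and (15), with a value $\nu\le1/2$ fixed below. Each $X_n$ is continuous, and each $Y_n$ is continuous on the two half-beats but may jump at $t=0$. These collections form a closed, bounded, convex set in the supremum norm.

Given a collection, let $w$ be the unique $NT$-periodic solution of the second line of (1), which is linear in $w$. It is $O(\ell)$ uniformly in $N$, because

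$$\frac{d|w|}{dt}\le-(\mathrm{Re}\,\Gamma)|w|+|a|^2(|\beta|+|\chi||h|).$$

By (16), its scaled values at the starts of the beats satisfy $W_{n+1}=e^{-\Gamma T}W_n+O(\epsilon)$. Periodicity gives $W_n=O(\epsilon)$. We compute $G_n$ from these data and construct a new collection, marked by hats.

First, we obtain $\hat Y_n$ by integrating the second equation in (12) inwards from the end values

$$\hat Y_n(-T/2)=-e^{-\gamma T}X_{n-1}(T/2),\qquad \hat Y_n(T/2)=e^{\gamma T}\xi_{n+1}.$$

By (9) and its mirror image, $|\hat Y_n|\le Bg+C\sigma_0H^{-1/2}$, so the bound in (15) is preserved for small $\sigma_0$. The jump at the centre is

$$\hat Y_n(0^-)-\hat Y_n(0^+)=Z_e^2\left[\hat Y_n(-T/2)-\hat Y_n(T/2)\right]+\int Z^2\,\mathrm{Im}\,G_n\,dt=s\ell I\left(\xi_n-\xi_n^3+E_n\right).\tag{19}$$

The last equality defines $E_n$. By (10) and (17), $E_n=O(\epsilon+1/\mu_0)$.

Next, we let $\hat\xi_n$ be the solution of $\hat\xi_n-\hat\xi_n^3=-E_n$ within $1/4$ of $k_n$. On each of the three intervals concerned, $\xi-\xi^3$ is strictly monotone and its range contains $[-1/5,1/5]$. Thus $\hat\xi_n$ is well defined and continuous in the data whenever $|E_n|\le1/5$. Finally, we put

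$$\hat X_n=\hat\xi_n+\int_{-T/2}^t(2\tilde qY_n+\mathrm{Re}\,G_n)\,dt'.$$

Then $|\hat X_n-\hat\xi_n|\le C(\sigma_0+H^{-1/2})$, with $C$ independent of $\nu$, and we take this bound as $\nu$. For small $\sigma_0$ and large $\mu_0$ and $H$, we have $\nu\le1/2$ and $|E_n|\le1/5$.

The construction therefore maps the convex set continuously into itself, and it is compact by the Arzelà–Ascoli theorem. Schauder's theorem provides a fixed point. At a fixed point, the jumps (19) vanish and both (12) and (13) hold, so we have a periodic solution of (1). All bounds are independent of $N$, so an arbitrary sequence is realized by a convergent subsequence of periodic approximations. The initial data of all solutions obeying these bounds form a compact invariant set. Reading off $k_n$ maps this set continuously onto the full shift on three symbols and turns the one-beat map into the shift. Its entropy is thus at least $\log3$, which proves (IV).

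The stable merged comb also occurs in the purely quadratic model of [3], where $\eta=\kappa=\chi=0$, when the driven mode is broad and detuned. Put $\Gamma=L\Gamma_0$ and $\beta=L\beta_0$, with $\beta_0>0$ and $\mathrm{Im}\,\Gamma_0\ne0$. By Fenichel's theorem [12], a compact, normally attracting manifold of fast equilibria persists for large $L$, and the flow on it converges in $C^1$ to the reduced flow. Here that manifold is $w=-\beta_0a^2/\Gamma_0$. The reduced flow is the single-mode equation with $\eta+i\kappa=\beta_0/\Gamma_0$, for which $\kappa\neq0$. Fixing a drive for which (III) applies and then taking $L$ large gives the claim.

These results account for part of the observations in [2]. Result (I) gives the selection of one comb. Result (II) places the switch near equal tone amplitudes, shifted towards larger $h_2$ when the mode lies closer to $f_{d1}/2$. If the two electrodes couple equally, this agrees qualitatively with the switch seen between 9 and 13 dBm when the first tone was at 10 dBm. However, $h_*$ rises with $h_1$, whereas the measured thresholds fell, and that trend remains unexplained. The motions in (IV) are candidates for the spectrum in R2, but we have not shown that they attract. The window (6) is exponentially narrow in $h_2$, and its merged comb may coexist with a single comb of larger amplitude. Results (II)–(IV) are asymptotic statements about the noise-free equations (1), and we give no numerical value for the drive at which they begin to hold.

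In summary, the selection of a single comb in phononic FWM is exact at all drive levels when the sub-harmonic mode saturates through nonlinear damping alone. With any non-zero effective Kerr coefficient, a sufficiently strong drive produces both a stable merged comb and chaotic motion at the transition. The merged comb has an explicit location, stability range and line ratio, which can be tested by a fine sweep of one tone. The same formulas identify the drive ranges that a frequency-based logic element should avoid.
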